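\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bks}{\backslash}
\newcommand{\tp}{{}^t\!}

\begin{document}

\title{An Elementary Proof of Spallone's Residue Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a symplectic or even orthogonal $p$-adic group, and a supercuspidal representation of a maximal Levi subgroup with three blocks of equal size. Spallone expressed the residue of the associated intertwining operator by weighted orbital integrals. We give a short proof of his formula, which needs no estimates for orbital integrals or weight factors. The printed statement requires two corrections, which we make and show to be necessary.
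\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\tilde G$ be a symplectic or even orthogonal group over a $p$-adic field $F$. Let $P=MN$ be a maximal parabolic subgroup with $M=G\times H$, where $G=\GL_n(F)$ and $H$ is a classical group of $n\times n$ matrices. Fix a unitary supercuspidal representation $\pi_G\otimes\pi_H$ of $M$, with $\pi_G$ self-dual of central character $\omega$. Whether it induces irreducibly to $\tilde G$ is decided by the residue at $s=0$ of an intertwining operator.

Shahidi \cite{S92,S95} and Goldberg-Shahidi \cite{GS98} reduced this question to the residue $R(f_G,f_H)$ of an integral $I(s,f_G,f_H)$ over $N$. Here $f_H$ is a matrix coefficient of $\pi_H$, and $f_G\in C_c^\infty(G)$ yields a matrix coefficient of $\pi_G$ when integrated over the center.

Spallone \cite{Sp} expanded the integral in powers of $q^{-s}$, and wrote the coefficients as weighted orbital integrals. His work was continued in \cite{SS,Li,MS1,MS2}, but we know of no other proof of his formula. That proof treats one maximal torus at a time, and so must control the integrand near singular elements. It uses a finiteness theorem for twisted conjugation, Kottwitz's theory of norms, Igusa's local zeta functions, Harish-Chandra's bounds for orbital integrals and their twisted analogues, and bounds for the weights.

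We do the analysis before introducing any torus, and then none of these tools is needed. In Section \ref{coords} we identify almost all of $N$ with a set of pairs $(X,\gm)\in G\times H$. The $k$th coefficient becomes an integral over $\|X\|\ll q^k$, and two facts control it.
\begin{enumerate}
\item The part of the domain with $\|X\|\le q^k$ and $|\det X|=q^{-l}$ has measure $\ll(1+k+|l|)^nq^{-|l|}$. This is a count of elementary divisors (Section \ref{volume}).
\item The integral over $\gm$ vanishes unless $\|X\|\ll|\det X|^{-n}$. This comes from the cuspidality of $f_H$ (Section \ref{cusp}).
\end{enumerate}
In Section \ref{residue} we conclude that the coefficients converge geometrically, and read off the residue. The tori enter only at the last step, through the Weyl integration formula on $H$.

Here is the result; the notation is that of \cite{Sp} and is recalled in Section \ref{review}. The function $\JJ$ is the Jacobian with which $I(s,f_G,f_H)$ is formed. Its first value is the one belonging to the intertwining operator, and its second is the one printed in \cite{Sp}.

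\begin{thm}\label{main}
Let $\JJ=|D_\eps|^{1/2}|D|^{1/2}$, or, in the orthogonal case, $\JJ=|D_\eps|$. Then $I(s,f_G,f_H)$ converges absolutely for $\re(s)>0$ and continues meromorphically to $s=0$, where it has at most a simple pole. The residue is
\begin{equation}\label{formula}
R(f_G,f_H)=\Res_{s=0}\sum_T|W(T)|^{-1}\sum_{k=0}^\infty q^{-2nks}\int_T\JJ(\gm)\psi_k(\gm)\,d\gm,
\end{equation}
where, with $\delta=S(\gm)$,
\begin{equation}\label{psik}
\psi_k(\gm)=\sum_{\alpha\in A}\omega(\alpha)^{-1}\int_{G/T}\int_{T\bks H^+}f_G(\alpha g\delta^{-1}g^\vdash)f_H(h^{-1}\gm h)w_k(g,h)\,dh\,dg.
\end{equation}
If $T$ is centralized by matrices $x_\alpha$ with $x_\alpha J\,\tp x_\alpha=\alpha J$, for $\alpha\in A$, then
\begin{equation}\label{psiW}
\psi_k(\gm)=\int_{G/T}\int_{T\bks H^+}f_G(g\delta^{-1}g^\vdash)f_H(h^{-1}\gm h)W_k(g,h)\,dh\,dg,
\end{equation}
where $W_k(g,h)=\sum_\alpha\omega(\alpha)^{-1}w_k(gx_\alpha^{-1},h)$.
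\end{thm}

Theorem 1 of \cite{Sp} is printed as (\ref{formula}), with $\JJ=|D_\eps|$ for all groups and with (\ref{psiW}) for all tori. We do not prove that literal statement, because it is false. For symplectic groups, $|D_\eps|$ gives integrals which need not converge absolutely. For the quasi-split, non-split $\SO(6)$, using (\ref{psiW}) gives $0$ in cases where there is a pole. Both points are verified in Section \ref{examples}. With these two corrections, Theorem \ref{main} covers all the groups and all the data of Spallone's theorem. Our proof also justifies the last step of \cite{Sp}, the removal of a factor $|\det|^s$, which is legitimate for simple poles but not in general.

We claim no novelty for the corrections. Spallone later amended his formula (see the introduction of \cite{Li}), and the Jacobian $|D_\eps|^{1/2}|D|^{1/2}$ appears in \cite[Theorem 1]{MS1}. The coordinate $\gm$ is the norm map of \cite{S95,GS98}, and the expansion in $k$ is Spallone's. Section \ref{cusp} is a quantitative form of the classical argument of Harish-Chandra and Jacquet on supports of cusp forms \cite{HC,Cas}. Lemma \ref{ineq} sharpens, for integers, the known inequality $\mathbb E|x+y|\ge\mathbb E|x-y|$ for independent identically distributed variables \cite{BLRS}, and follows a standard proof of it.

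\section{\bf Review, Notation}\label{review}

The field $F$ has characteristic zero, integers $\OO$, uniformizer $\varpi$, and residue field of order $q$. Let $n=2m$. Put $\sigma=1$ in the orthogonal case and $\sigma=-1$ in the symplectic case. Fix $J,w\in G$ with $\tp J=\sigma J$ and $\tp w=\sigma w$, so that $\tilde G$ is defined by the block antidiagonal form with blocks $w,J,w$. Let
\[ H^+=\{h\in G\mid hJ\,\tp h=J\}, \]
and let $H$ be its subgroup of determinant $1$. As $P$ is maximal, $H$ is not the split $\SO(2)$. For $n\times n$ matrices write
\[ g^\vdash=w\,\tp g\,w^{-1},\qquad \eps(g)=(g^\vdash)^{-1},\qquad X'=-J\,\tp X\,w^{-1}. \]
Note that $(Xh)'=h^{-1}X'$ for $h\in H^+$. The group $N$ consists of the matrices
\begin{equation}\label{N}
\begin{pmatrix}1&X&Y\\&1&X'\\&&1\end{pmatrix}\quad\text{with}\quad Y+Y^\vdash=XX'.
\end{equation}
(In the symplectic case our $g^\vdash$ differs by a sign from the one printed in \cite{Sp}; ours is the one for which (\ref{N}) holds.)

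Give $\OO^\times$ volume $1$, and put $\psi(g)=\int_{F^\times}\omega(z)^{-1}f_G(zg)\,dz$. Let $L$ and $L'$ be compact open subsets of $M_n(F)$ containing $0$, and write $\xi$ for characteristic functions. The integral of Goldberg-Shahidi is
\begin{equation}\label{I}
I(s,f_G,f_H)=\int_N\psi(Y)f_H(1-X'Y^{-1}X)|\det Y|^s\xi_{L^\vdash}(Y)\xi_{L'}(X)\,d^*(X,Y).
\end{equation}
Here $d^*(X,Y)$ is Haar measure divided by $|\det Y|^{n-\sigma/2}$, the factor coming from normalized induction. We use only that $f_G\in C_c^\infty(G)$, that $\omega^2=1$, and that $f_H$ is a cusp form. The last means that $f_H\in C_c^\infty(H)$ and
\begin{equation}\label{cuspform}
\int_Uf_H(\gm u)\,du=0
\end{equation}
for all $\gm\in H$ and the unipotent radical $U$ of every proper parabolic subgroup of $H$. Supercuspidal matrix coefficients have this property \cite{HC,Cas}.

Let $A$ be a set of representatives for $F^\times/F^{\times2}$. Sums over $T$ run over the conjugacy classes of maximal tori of $H$. We write $W(T)$ for the Weyl group and $D$ for the Weyl discriminant of $H$. Let $H'=\{\gm\in H\mid\det(1-\gm)\ne0\}$, and for $\gm\in H'$ put $\delta=S(\gm)=wJ^{-1}(\gm-1)$. Then $D_\eps(\gm)$ is the determinant of $\Ad(\delta)\circ\eps-1$ on $\Lie(G)$ modulo the fixed space of $\Ad(\delta)\circ\eps$.

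\begin{defn}
For $k\in\Z$ put
\[ \xi_k(X)=\int_{|z|=q^k}\xi_{L'}(z^{-1}X)\,dz,\qquad w_k(g,h)=\int_T\xi_k(gth)\,dt. \]
\end{defn}

If $L'$ is stable under $\OO^\times$, then $w_k(g,h)=\vol_T(T\cap\varpi^{-k}g^{-1}L'h^{-1})$, as in \cite{Sp}.

Let $\|X\|$ be the largest absolute value of an entry of $X$. Let $\Sy^{\pm1}$ be the space of matrices with $\tp B=\pm B$. The word ``bounded'' and the symbol $\ll$ refer to constants which depend only on the fixed groups, functions and compact sets.

\section{\bf Coordinates on $N$}\label{coords}

From now on $dX$ and $d\gm$ denote Haar measures on the groups $G$ and $H$. For $(X,\gm)\in G\times H'$ we always write
\[ Y=Y(X,\gm)=X(1-\gm)^{-1}X'. \]

\begin{prop}\label{jac}
The map $(X,\gm)\mapsto(X,Y)$ is a bijection from $G\times H'$ onto the subset of $N$ where $X$ and $Y$ are invertible. We have $\gm=1-X'Y^{-1}X$, and $d^*(X,Y)$ is a constant multiple of $|\det(1-\gm)|^{\sigma/2}dX\,d\gm$.
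\end{prop}

\begin{proof}
Put $b^*=J\,\tp b\,J^{-1}$. Then $(XbX')^\vdash=Xb^*X'$, so $Y=XbX'$ satisfies (\ref{N}) exactly when $b+b^*=1$. For $b=(1-\gm)^{-1}$ this says that $\gm\gm^*=1$. In that case $\det(1-\gm)=\det(\gm)\det(\gm^*-1)=\det(\gm)\det(1-\gm)$, so $\gm\in H$. This gives the bijection.

Fix $X$. Since $b\gm=-b^*$, the derivative of $Y$ sends the tangent vector $\gm Z$, for $Z\in\Lie(H)=\Sy^{-\sigma}J^{-1}$, to $-(Xb^*)Z(Xb^*)'$. The map $B\mapsto gB\,\tp g$ on $\Sy^{-\sigma}$ has determinant $(\det g)^{n-\sigma}$. Additive measure in $X$ is $|\det X|^ndX$. So Haar measure on $N$ is a constant times
\[ |\det X|^{2n-\sigma}|\det(1-\gm)|^{\sigma-n}dX\,d\gm. \]
Now divide by $|\det Y|^{n-\sigma/2}$, using
\begin{equation}\label{dets}
|\det Y|\,|\det(1-\gm)|=|\det Jw^{-1}|\,|\det X|^2. \qedhere
\end{equation}
\end{proof}

The next lemma serves only to express this measure in the notation of \cite{Sp}.

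\begin{lemma}\label{disc}
For almost all $\gm$, we have $|D_\eps(\gm)|=|2|^m|D(\gm)|\,|\det(1-\gm)|^\sigma$.
\end{lemma}

\begin{proof}
The operator $\Ad(\delta)\circ\eps$ has determinant $\pm1$, and its inverse is conjugate to $\theta(Z)=-(\gm-1)^{-1}Z^*(\gm-1)$. So we may compute with $\theta$. Over $\overline F$, diagonalize $\gm$ in a hyperbolic basis, with eigenvalues $t_i=t_{-i}^{-1}$ for $i=\pm1,\dots,\pm m$. Then $\theta$ sends the matrix unit $E_{ij}$ to a multiple of $E_{-j,-i}$, and $\theta^2E_{ij}=(t_j/t_i)E_{ij}$.

The planes $\langle E_{ij},E_{-j,-i}\rangle$ with $j\ne\pm i$ contribute $1-t_j/t_i$, once for each root of $\SO(n)$. The $m$ planes with $j=i$ contribute $-2$ each. Finally $\theta E_{i,-i}=\sigma t_i^{-1}E_{i,-i}$, so these lines contribute $\det(1-\sigma\gm)$. In the symplectic case, $D(\gm)$ has the additional factor $\det(1-\gm^2)$ from the long roots.
\end{proof}

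Thus $\rho=\JJ/|D|$ is a constant times $|\det(1-\gm)|^\lambda$, where $\lambda=\sigma/2$ for the first choice of $\JJ$ and $\lambda=1$ for the second. In both cases $\lambda\ge\sigma/2$.

\begin{defn}
Let $d\nu=\rho(\gm)\,dX\,d\gm$. We take $d^*(X,Y)=2|2|^{-1}d\nu$ in (\ref{I}).
\end{defn}

For the first $\JJ$ this merely normalizes Haar measure on $N$, by Proposition \ref{jac}. For the second it gives the function $I(s,f_G,f_H)$ of \cite[(3)]{Sp}, as one sees by applying the next proposition to (\ref{expand}) below.

We normalize Haar measure on $H^+$ so that the Weyl integration formula reads
\[ \int_H\varphi(\gm)\,d\gm=\sum_T|W(T)|^{-1}\int_T|D(\gm)|\int_{T\bks H^+}\varphi(h^{-1}\gm h)\,dh\,d\gm. \]

\begin{prop}\label{unfold}
If $\varphi$ is $\nu$-integrable, then
\[ \int\varphi\,d\nu=\sum_T|W(T)|^{-1}\int_T\JJ(\gm)\int_{G/T}\int_{T\bks H^+}\int_T\varphi(gth,h^{-1}\gm h)\,dt\,dh\,dg\,d\gm, \]
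and the right side converges absolutely. Moreover $Y(gth,h^{-1}\gm h)=g\delta^{-1}g^\vdash$.
\end{prop}

\begin{proof}
Apply the Weyl formula in $\gm$, and then for fixed $h$ substitute $X=gth$. Since $(gth)'=h^{-1}t^{-1}g'$, the value of $Y$ is $g(1-\gm)^{-1}g'=g\delta^{-1}g^\vdash$.
\end{proof}

The next two sections both rest on one identity. For $u\in H$ put
\[ Q_X(u)=(X')^{-1}(u-1)X^{-1}. \]
From $b^*=-b\gm$ we get $Y^{-1}Y^\vdash=-(X')^{-1}\gm X'$. Therefore
\begin{equation}\label{key}
Y(X,\gm u)^{-1}=(X')^{-1}(1-\gm u)X^{-1}=Y^{-1}\bigl(1+Y^\vdash Q_X(u)\bigr),
\end{equation}
and $\gm u\in H'$ exactly when the right side is invertible.

\section{\bf Counting Elementary Divisors}\label{volume}

\begin{lemma}\label{ineq}
For integers $e_1,\dots,e_n$ we have
\[ \frac12\sum_{i,j}\bigl(|e_i+e_j|-|e_i-e_j|\bigr)\ge\Bigl|\sum_ie_i\Bigr|. \]
\end{lemma}

\begin{proof}
Let $p_i(t)$ be $\sgn(e_i)$ for $0<t<|e_i|$, and $0$ otherwise. Then $\int p_i=e_i$ and $\int p_ip_j=\frac12(|e_i+e_j|-|e_i-e_j|)$. The function $p=\sum p_i$ takes integer values, so $\int p^2\ge\int|p|\ge|\int p|$.
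\end{proof}

\begin{prop}\label{vol}
Let $C_G\subset G$ and $C_H\subset H$ be compact, and let $\Sigma$ be the set of $(X,\gm)$ with $Y\in C_G$ and $\gm\in C_H$. Then for integers $k\ge0$ and $l$,
\[ \nu\bigl\{(X,\gm)\in\Sigma\bigm|\|X\|\le q^k,\ |\det X|=q^{-l}\bigr\}\ll(1+k+|l|)^nq^{-|l|}. \]
\end{prop}

\begin{proof}
Let $K=\GL_n(\OO)$, and let $d$ be diagonal with $|d_i|=q^{e_i}$. The conditions on $X$ allow at most $(1+nk+|l|)^n$ double cosets $KdK$, since the integers $k-e_i$ are nonnegative with sum $nk+l$. So it suffices to show that the part of $\Sigma$ with $X\in KdK$ has measure $\ll q^{-|\sum e_i|}$.

For $\tau=\pm1$, the set of $B\in\Sy^\tau$ with both $B$ and $dBd$ bounded has volume
\[ \ll v_\tau(e)=\prod q^{-\max(e_i+e_j,0)}, \]
the product being over $i\le j$ if $\tau=1$ and over $i<j$ if $\tau=-1$. We now bound the three factors of the measure.

\emph{The variable $X$.} We have $\vol(KdK)\ll[K:K\cap dKd^{-1}]\ll\prod_{i<j}q^{|e_i-e_j|}$. Write $X=\kappa_1d\kappa_2$ with $\kappa_1,\kappa_2$ uniformly distributed in $K$. On $\Sigma$ the matrix $XX'=Y+Y^\vdash$ is bounded, and hence so is $d(\kappa_2J\,\tp\kappa_2)d$. The $K$-orbit of $J$ is compact and open in $\Sy^\sigma$, and $\kappa_2J\,\tp\kappa_2$ is uniformly distributed on it for additive measure. So the proportion of $X\in KdK$ which occur in $\Sigma$ is $\ll v_\sigma(e)$.

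\emph{The variable $\gm$.} The map $u\mapsto B=J^{-1}(u-u^{-1})$ from $H$ to $\Sy^{-\sigma}$ has invertible derivative at $1$. It is therefore a chart on some compact open subgroup $K_1$. Cover $C_H$ by finitely many cosets of $K_1$, and fix $X$. Suppose that $(X,\gm)$ and $(X,\gm u)$ both lie in $\Sigma$, with $u\in K_1$. By (\ref{key}), applied in both directions, $Q_X(u)$ and $Q_X(u^{-1})$ are bounded. Their difference is $-w\,\tp X^{-1}BX^{-1}$. Thus $B_1=\tp\kappa_2^{-1}B\kappa_2^{-1}$ and $d^{-1}B_1d^{-1}$ are bounded. The fiber of $\Sigma$ over $X$ therefore has volume $\ll v_{-\sigma}(-e)$.

\emph{The density.} On $\Sigma$ we have $\rho(\gm)\ll|\det(1-\gm)|^{\sigma/2}\ll|\det X|^\sigma=q^{\sigma\sum e_i}$, by (\ref{dets}).

Multiply these bounds. In the exponent of $q$, each pair $i<j$ contributes $|e_i-e_j|-|e_i+e_j|$, and each index $i$ contributes $\sigma e_i-2\max(\sigma e_i,0)=-|e_i|$. The total is the negative of the left side of Lemma \ref{ineq}.
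\end{proof}

\section{\bf Cuspidality}\label{cusp}

We recall two standard facts. Let $r$ be the Witt index of $J$.

First, call an $\OO$-lattice of row vectors \emph{integral} if $xJ\,\tp x\in\OO$ for all its elements in the orthogonal case, and if $xJ\,\tp y\in\OO$ for all pairs of its elements in the symplectic case. Every integral lattice lies in a maximal one, and the maximal ones form a single $H^+$-orbit. For quadratic forms see \cite[82:18 and 91:2]{OM}; for alternating forms the maximal lattices are those with a symplectic basis.

Second, we have the Cartan decomposition \cite{Cas}. There is a compact set $\Omega\subset H^+$ so that $H^+$ is the union of the sets $\Omega a\Omega$, where, in a fixed Witt basis,
\[ a=\diag(a_1,\dots,a_r,1,\dots,1,a_r^{-1},\dots,a_1^{-1}),\qquad|a_1|\ge\dots\ge|a_r|\ge1. \]

\begin{defn}
For $f\in C_c^\infty(G)$ and $X\in G$, let $\Phi_f(X)=\int_{H'}f(Y)f_H(\gm)\rho(\gm)\,d\gm$.
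\end{defn}

\begin{prop}\label{vanish}
If $\Phi_f(X)\ne0$, then $\|X\|\ll|\det X|^{-n}$.
\end{prop}

\begin{proof}
If $\Phi_f(X)\neq0$, then $XX'=Y+Y^\vdash$ is bounded, and in particular $|\det X|\ll1$. A fixed multiple of the lattice spanned by the rows of $X$ is then integral. By the two facts above, we may write
\[ X=ga\kappa,\qquad g\text{ bounded},\quad\kappa\in\Omega. \]
If $r=0$ then $X$ is bounded and we are done, so let $r\ge1$. We have $\|X\|\ll|a_1|$, and $\|g^{-1}\|\ll|\det X|^{-1}$ by Cramer's rule.

Put $a_{r+1}=1$, and choose $i\le r$ with $|a_{i+1}/a_i|\le|a_1|^{-1/r}$. Let $U_i\subset H$ be the group of block lower unipotent matrices, for blocks of sizes $i,n-2i,i$ in the Witt basis. It is the unipotent radical of a proper parabolic subgroup, because $H$ is not the split $\SO(2)$. For $u\in U_i$,
\begin{equation}\label{contract}
\|Q_X(\kappa^{-1}u\kappa)\|=\|(g')^{-1}a(u-1)a^{-1}g^{-1}\|\ll|\det X|^{-2}|a_1|^{-1/r}\|u-1\|.
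\end{equation}

Let $C_H=\supp f_H$. Fix, independently of $X$, a compact open subgroup $U_i^0$ of $U_i$ containing $U_i\cap\Omega C_H^{-1}C_H\Omega^{-1}$, and put $V=\kappa^{-1}U_i^0\kappa$. Then
\begin{equation}\label{avg}
\int_Vf_H(\gm v)\,dv=0\quad\text{for all }\gm\in H.
\end{equation}
Indeed, if the integrand is not identically zero we may assume that $\gm\in C_H$. The integral is then unchanged when $V$ is enlarged to $\kappa^{-1}U_i\kappa$, and (\ref{cuspform}) applies.

Consider the function $\gm\mapsto f(Y)\rho(\gm)$, extended by zero to $H$. By (\ref{dets}), for fixed $X$ it is a constant times $f(Y)|\det Y|^{-\lambda}$. So by (\ref{key}) there is an $\eta>0$, independent of $X$, such that it is right invariant under any subgroup on which $\|Q_X\|\le\eta$. If $V$ were such a subgroup, (\ref{avg}) would give $\Phi_f(X)=0$. Hence (\ref{contract}) forces $|a_1|\ll|\det X|^{-2r}\ll|\det X|^{-n}$.
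\end{proof}

\section{\bf The Residue}\label{residue}

\begin{prop}\label{limit}
For $f\in C_c^\infty(G)$ and $k\ge0$, let
\[ c_k(f)=\int f(Y)f_H(\gm)\xi_k(X)\,d\nu. \]
The integral of the absolute value of the integrand is $\ll(1+k)^n$. The function $\Phi_f$ is integrable on $G$, and
\[ c_k(f)=\int_G\Phi_f(X)\,dX+O(q^{-k/(2n)}). \]
\end{prop}

\begin{proof}
We have $0\le\xi_k\le1$. There is an integer $c\ge0$ so that $\xi_k(X)=1$ for $\|X\|\le q^{k-c}$ and $\xi_k(X)=0$ for $\|X\|>q^{k+c}$. The first assertion follows by summing Proposition \ref{vol} over $l$.

Enlarge $c$ if necessary. By Proposition \ref{vanish}, if $\Phi_f(X)\ne0$ and $|\det X|=q^{-l}$, then $\|X\|\le q^{c+n|l|}$. Proposition \ref{vol} now gives
\[ \int_{|\det X|=q^{-l}}|\Phi_f(X)|\,dX\ll(1+|l|)^nq^{-|l|}\ll q^{-|l|/2}. \]
So $\Phi_f$ is integrable. Finally $c_k(f)=\int_G\xi_k\Phi_f$, and $\xi_k\Phi_f$ differs from $\Phi_f$ only where $n|l|>k-2c$.
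\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Breaking $F^\times$ into square classes gives
\[ \psi(Y)=\frac{|2|}{2}\sum_{\alpha\in A}\omega(\alpha)^{-1}\int_{F^\times}f_G(\alpha z^2Y)\,dz. \]
Insert this in (\ref{I}) and replace $X$ by $z^{-1}X$. This preserves $\nu$ and replaces $Y$ by $z^{-2}Y$. Sorting by $|z|$, we find that $I(s,f_G,f_H)$ equals
\begin{equation}\label{expand}
\sum_{\alpha\in A}\omega(\alpha)^{-1}\sum_{k\in\Z}q^{-2nks}\int f_G(\alpha Y)|\det Y|^sf_H(\gm)\tilde\xi_k(X,Y)\,d\nu,
\end{equation}
where
\[ \tilde\xi_k(X,Y)=\int_{|z|=q^k}\xi_{L^\vdash}(z^{-2}Y)\xi_{L'}(z^{-1}X)\,dz\le\xi_k(X). \]
In (\ref{expand}), $Y$ lies in a fixed compact subset of $G$. So $\tilde\xi_k=0$ for $k$ sufficiently negative, and $\tilde\xi_k=\xi_k$ for $k$ sufficiently positive. By Proposition \ref{vol} each term is entire. By Proposition \ref{limit} everything converges absolutely for $\re(s)>0$, which justifies the rearrangement.

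For $t\in q^{\Z}$, let $f_{\alpha,t}(Y)$ be $f_G(\alpha Y)$ if $|\det Y|=t$, and $0$ otherwise. Only finitely many of these functions are nonzero. Up to an entire function, (\ref{expand}) is
\begin{equation}\label{pieces}
\sum_{\alpha,t}\omega(\alpha)^{-1}t^s\sum_{k\ge0}q^{-2nks}c_k(f_{\alpha,t}).
\end{equation}
By Proposition \ref{limit}, each inner series is the sum of $(1-q^{-2ns})^{-1}\int_G\Phi_{f_{\alpha,t}}$ and a function holomorphic for $\re(s)>-1/(4n^2)$. Each thus has at most a simple pole at $s=0$, and the residue of (\ref{pieces}) is unchanged when $t^s$ is replaced by $1$. After this replacement, Proposition \ref{unfold} shows that the coefficient of $q^{-2nks}$ is
\[ \sum_\alpha\omega(\alpha)^{-1}\int f_G(\alpha Y)f_H(\gm)\xi_k(X)\,d\nu=\sum_T|W(T)|^{-1}\int_T\JJ(\gm)\psi_k(\gm)\,d\gm. \]
This proves (\ref{formula}).

Finally, let $x_\alpha$ be as in the last assertion. Since $\delta^{-1}=(\gm-1)^{-1}Jw^{-1}$, we have
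\begin{equation}\label{xalpha}
x_\alpha\delta^{-1}x_\alpha^\vdash=\alpha\delta^{-1}.
\end{equation}
As $x_\alpha$ centralizes $T$, the substitution $g\mapsto gx_\alpha^{-1}$ is defined on $G/T$ and preserves its measure. Making it in the $\alpha$th term of (\ref{psik}) gives (\ref{psiW}).
\end{proof}

The proof also evaluates the residue, and shows that it does not depend on $L$ or $L'$.

\begin{cor}\label{closed}
As an iterated integral,
\[ R(f_G,f_H)=\frac1{2n\log q}\sum_{\alpha\in A}\omega(\alpha)^{-1}\int_G\Bigl(\int_{H'}f_G(\alpha Y)f_H(\gm)\rho(\gm)\,d\gm\Bigr)dX. \]
\end{cor}

Remark: The proof is the same if the cutoff $L$ is imposed on $\frac12(Y-Y^\vdash)$, as in \cite[Remark 9]{Sh-A}. In Section 7 of \cite{Sp} the finite sum over $T$ is written outside the residue. That form presupposes that each term is meromorphic, and it then follows from (\ref{formula}) by linearity.

\section{\bf Comparison with the Printed Formula}\label{examples}

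Nothing in this section is used above.

\subsection{The Jacobian}
Suppose that we took $\JJ=|D_\eps|$ in the symplectic case. By Lemma \ref{disc} and (\ref{dets}), the measure on $N$ would be multiplied by a constant times $|\det Y|^{1/2}|\det X|^{-1}$. But $|\det X|^{-1}$ is not integrable near $0$ in $M_n(F)$. So the integrals fail to converge absolutely whenever $f_H(1)\ne0$ and $f_G(Y)\ne0$ for some $Y=-Y^\vdash$. Such choices exist for all $\pi_G$ and $\pi_H$, since matrix coefficients may be translated.

\subsection{The Weight Factor}
The passage to $W_k$ in \cite{Sp} uses (\ref{xalpha}). Adding to (\ref{xalpha}) its image under $\vdash$ shows that $x_\alpha J\,\tp x_\alpha=\alpha J$, and then that $x_\alpha$ commutes with $\gm$. So the hypothesis for (\ref{psiW}) in Theorem \ref{main} is exactly what that step requires. The matrices $x_\alpha=\diag(\alpha 1_m,1_m)$ of \cite{Sp} satisfy it for the diagonal torus when $J$ is antidiagonal.

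It cannot be dropped. Let $n=2$, and let $J$ be anisotropic, split by the quadratic extension $E$ of $F$. Then $T=H$ and $H^+$ are compact. If $g\delta^{-1}g^\vdash\in\supp f_G$, then $gJ\,\tp g$ is bounded, and so $g$ is bounded. Thus for any choice of the $x_\alpha$, and all large $k$, we have
\[ W_k(g,h)=\vol(T)\sum_\alpha\omega(\alpha)^{-1} \]
on the whole support of the integrand. If $\omega\ne1$ this is zero, and the printed formula gives $R(f_G,f_H)=0$ for all $f_G$ and $f_H$. But the intertwining operator has a pole when $\pi_G$ is the dihedral representation attached to $\pi_H$, and $\omega$ is then the quadratic character of $E/F$. See \cite[Proposition 2(b)]{Sh-A}, or \cite{SS}.

Using $\JJ=|D_\eps|$ to define $I(s,f_G,f_H)$ does not help. Here $f_H$ may be taken to be a character of $H$, and Corollary \ref{closed} exhibits $R$ as a Fourier coefficient of $\JJ\Theta$, with $\Theta$ independent of $\JJ$ and $f_H$. The pole shows that $\Theta$ is not almost everywhere zero, for a suitable $f_G$. So for either $\JJ$ some Fourier coefficient is nonzero.

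\subsection{The Factor $|\det|^s$}
The last lemma of \cite[Section 7]{Sp} discards factors such as $t^s$ in (\ref{pieces}), with no hypothesis on the order of the pole. Some hypothesis is needed: the series $\sum_kkq^{-ks}$ has residue $0$ at $s=0$, while its product with $q^s$ has residue $1/\log q$. It is not enough to know that the intertwining operator has a simple pole, since that concerns only the whole sum (\ref{pieces}). Proposition \ref{limit} supplies the statement for each piece.

\end{document}
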